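\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\fall}[2]{{#1}^{\underline{#2}}}
\newcommand{\KF}[5]{F^{#1}_{#2}\left[\genfrac{}{}{0pt}{}{#3}{#4}\,\middle|\,#5\right]}

\begin{document}

\title[Type I multiple Hahn polynomials by interpolation]{Hahn multiple orthogonal polynomials of type I:\\ A proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Kampé de Fériet formula of Branquinho, Díaz, Foulquié-Moreno and Mañas for the type I Hahn multiple orthogonal polynomials. One application of Lagrange interpolation, in the parameter of the weight, yields existence, uniqueness, orthogonality and normalization. Pascal's rule then produces the double series. The Chu--Vandermonde sum is the only hypergeometric identity assumed.
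\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Explicit formulas for the multiple Hahn polynomials of type II, and for their descendants in the Askey scheme, have been available for two decades, see \cite{Arvesu,AskeyII}. Those of type I came much later. For two weights, Branquinho, Díaz, Foulquié-Moreno and Mañas \cite{HahnI} wrote them as Kampé de Fériet series and obtained seven further families as limits. The purpose of this paper is to give a simpler proof of their Hahn formula.

We know of two earlier proofs. In \cite{HahnI} the moments of the double series are reduced to single series by a formula of Rakha and Rathie \cite{RR} and the Pfaff--Saalschütz sum. They are then made to cancel by a theorem of Karp and Prilepkina \cite{KP}, and the normalization needs a separate partial fraction computation. The second proof is contained in the work of the same authors with Wolfs \cite{BDFMW}. There a single-series formula, valid for any number of weights, is established both by the Karp--Prilepkina method and by means of a contour integral. It is connected with the double series through Kummer's ${}_3F_2$ transformation and, again, the Rakha--Rathie formula \cite[Section 2]{BDFMW}. For the descendant families see \cite{Discrete}, and for Kampé de Fériet expansions in a different, Hahn-like, system see \cite{Manas}.

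Our proof has two steps. First, the type I conditions are seen to say that a certain linear combination of values of a polynomial always equals its value at $-\beta-n_1-n_2$. Lagrange's formula solves this problem. Second, each coefficient of the solution obeys a recurrence of Pascal type, which identifies it with the inner sum of the double series. No contour integral is needed, and no transformation or reduction formula is quoted.

The closest earlier work is \cite{BDFMW}: the linear form found in the first step is the sum of the residues of the integral given there, which builds on the technique of \cite{Wolfs}. Treating several weights as one weight at several values of a parameter is the viewpoint of Iserles and Nørsett \cite{IN}. What we add is the reading of the type I conditions as a single interpolation problem, and the direct passage from its solution to the double series.

\subsection{Hypergeometric series}
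We write $(z)_k=z(z+1)\cdots(z+k-1)$ and $\fall{z}{k}=(-1)^k(-z)_k$ for the rising and falling factorials. For a string of parameters $\boldsymbol a$, the symbol $(\boldsymbol a)_k$ is the product over its entries. The Kampé de Fériet series \cite{SK} that we need is
\begin{equation*}
\KF{2:3;1}{2:2;0}{\boldsymbol a:\boldsymbol b;\,c}{\boldsymbol d:\boldsymbol e;\,-}{1,1}
=\sum_{l,m\ge0}\frac{(\boldsymbol a)_{l+m}}{(\boldsymbol d)_{l+m}}\,
\frac{(\boldsymbol b)_l}{(\boldsymbol e)_l\,l!}\,\frac{(c)_m}{m!}.
\end{equation*}
When the first entry of $\boldsymbol a$ is $-r$, with $r\in\N_0$, the sum runs over $l+m\le r$. The Chu--Vandermonde sum \cite[Corollary 2.2.3]{AAR} will be used in the two forms
\begin{align}
\label{CV1}\sum_{l=0}^k\binom kl(y)_l(z)_{k-l}&=(y+z)_k,\\
\label{CV2}\sum_{l=0}^k\frac{(-k)_l(y)_l}{l!\,(z)_l}&=\frac{(z-y)_k}{(z)_k},\qquad (z)_k\neq0.
\end{align}
Changing the signs of $y$ and $z$ shows that \eqref{CV1} also holds for falling factorials.

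\subsection{Multiple orthogonal polynomials}
The general theory can be found in \cite[Chapter 23]{Ismail}. Let $\omega_1,\omega_2$ be weights on $\{0,\dots,N\}$. A type II polynomial of index $(m_1,m_2)$ is a monic polynomial $Q_{(m_1,m_2)}$ of degree $m_1+m_2$ such that
\begin{equation}\label{typeII}
\sum_{x=0}^N x^jQ_{(m_1,m_2)}(x)\,\omega_a(x)=0,\qquad 0\le j<m_a,\quad a\in\{1,2\}.
\end{equation}
Throughout, $n=n_1+n_2$. Type I polynomials of index $(n_1,n_2)$ are polynomials $Q^{(a)}_{(n_1,n_2)}$, $a\in\{1,2\}$, of degree less than $n_a$, whose linear form $\mathscr Q_{(n_1,n_2)}=Q^{(1)}_{(n_1,n_2)}\omega_1+Q^{(2)}_{(n_1,n_2)}\omega_2$ satisfies
\begin{equation}\label{typeI}
\sum_{x=0}^N(x-N)_j\,\mathscr Q_{(n_1,n_2)}(x)=\delta_{j,n-1},\qquad 0\le j\le n-1.
\end{equation}
By linearity, $(x-N)_j$ may be replaced here by any monic polynomial of degree $j$. If $n_a=0$, then $Q^{(a)}_{(n_1,n_2)}=0$, so there is nothing to prove for the index $(0,0)$.

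\section{Hahn multiple orthogonal polynomials of type I}

Let $N\in\N_0$ and $\alpha_1,\alpha_2,\beta>-1$. The Hahn weights are $\omega_a(x)=\omega(x;\alpha_a)$, where
\begin{equation*}
\omega(x;t)=\frac{(t+1)_x}{x!}\,\frac{(\beta+1)_{N-x}}{(N-x)!},\qquad x\in\{0,\dots,N\}.
\end{equation*}
Their type II polynomials $Q_{(m_1,m_2)}$ were computed in \cite{Arvesu}. We use only the properties that define them. A hat refers to the other weight: $\hat\alpha_a=\alpha_{3-a}$ and $\hat n_a=n_{3-a}$.

\begin{teo}[{\cite[Theorem 2.1]{HahnI}}]\label{main}
Let $(n_1,n_2)\in\N_0^2$ with $1\le n\le N+1$, and suppose that $\alpha_1-\alpha_2$ is not an integer strictly between $-n_1$ and $n_2$. Then the type I Hahn polynomials exist, are unique, and are given by
\begin{multline}\label{KdF}
Q^{(a)}_{(n_1,n_2)}(x)=
\frac{(-1)^{n_a-1}(N+1-n)!\,(n-2)!}{(n_1-1)!\,(n_2-1)!\,(\beta+1)_{n-1}(\alpha_a+\beta+n+n_a)_{N+1-n}}\,
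\frac{(\hat\alpha_a+\beta+\hat n_a+1)_{n-1}}{(\alpha_a-\hat\alpha_a-\hat n_a+1)_{n-1}}\\
\times\KF{2:3;1}{2:2;0}
{(1-n_a,\,-N):(\alpha_a+\beta+n,\ \alpha_a-\hat\alpha_a-\hat n_a+1,\,-x);\ (\hat\alpha_a-\alpha_a-n_a+1)}
{(2-n,\ \hat\alpha_a+\beta+\hat n_a+1):(\alpha_a+1,\,-N);\ -}{1,1}.
\end{multline}
They are biorthogonal to the type II polynomials:
\begin{equation}\label{bio}
\sum_{x=0}^N\mathscr Q_{(n_1,n_2)}(x)\,Q_{(m_1,m_2)}(x)=
\begin{cases}
0,& n_1\le m_1\text{ and }n_2\le m_2,\\
1,& m_1+m_2=n-1,\\
0,& m_1+m_2\le n-2.
\end{cases}
\end{equation}
\end{teo}

The hypotheses only ask that $(N+1-n)!$ be defined and that the denominator $(\alpha_a-\hat\alpha_a-\hat n_a+1)_{n-1}$ be nonzero. The latter is automatic under the usual assumption $\alpha_1-\alpha_2\notin\mathbb Z$.

It is convenient to write \eqref{KdF} out. Put $M=N+1-n$, fix $a$ with $n_a\ge1$, and abbreviate
\begin{gather*}
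\alpha=\alpha_a,\quad \hat\alpha=\hat\alpha_a,\quad r=n_a-1,\quad \nu=\hat n_a,\quad
p=\alpha+\beta+n,\quad q=\alpha-\hat\alpha-\nu+1,\\
h_j=\frac{(\nu)_j}{j!}\,\fall{(p-q-\nu)}{j}.
\end{gather*}
Thus $r+\nu=n-1$ and $p-q-\nu=\hat\alpha+\beta+n-1$. For $j=l+m\le r$, cancelling common factors gives
\begin{align}
\label{cancel}
\frac{(n-2)!}{r!\,(\nu-1)!}\,\frac{(-r)_j}{(2-n)_j}&=\frac{(\nu)_{r-j}}{(r-j)!},\\
\notag
\frac{(\hat\alpha+\beta+\nu+1)_{n-1}}{(\hat\alpha+\beta+\nu+1)_j}&=(\hat\alpha+\beta+n)_\nu\,\fall{(p-q-\nu)}{r-j},\\
\notag
\frac{(-N)_{l+m}\,(\hat\alpha-\alpha-r)_m}{(-N)_l\,m!}&=\binom{N-l}{m}\fall{(q+n-2)}{m}.
\end{align}
Hence \eqref{KdF} is, term by term,
\begin{equation}\label{expanded}
Q^{(a)}_{(n_1,n_2)}(x)=\frac{(-1)^rM!\,(\hat\alpha+\beta+n)_\nu}{(\beta+1)_{n-1}(p+r+1)_M(q)_{n-1}}
\sum_{l=0}^r\frac{(p)_l(q)_l(-x)_l}{l!\,(\alpha+1)_l}
\sum_{m=0}^{r-l}\binom{N-l}{m}\fall{(q+n-2)}{m}\,h_{r-l-m}.
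\end{equation}
This also settles how \eqref{KdF} is read when one index vanishes. If $n_a=0$, it is the zero polynomial. If $\nu=0$, the left side of \eqref{cancel} is an indeterminate form, whose value is given by the right side, a polynomial in $\nu$. We prove \eqref{expanded} for all $\nu\ge0$.

We first solve the orthogonality conditions, then bring the solution to the form \eqref{expanded}, and finally deduce \eqref{bio}.

\subsection{Orthogonality}
Consider the nodes and the Lagrange basis polynomials
\begin{equation*}
\mathcal T=\{\alpha_a+i: 0\le i<n_a,\ a\in\{1,2\}\},\qquad
\ell_t(z)=\prod_{\tau\in\mathcal T\setminus\{t\}}\frac{z-\tau}{t-\tau},\quad t\in\mathcal T.
\end{equation*}
The hypothesis on $\alpha_1-\alpha_2$ makes these $n$ nodes distinct.

\begin{pro}\label{interp}
The type I polynomials exist and are unique. With $\kappa=(-1)^{n-1}M!/(\beta+1)_{n-1}$, they are
\begin{equation}\label{ansatz}
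Q^{(a)}_{(n_1,n_2)}(x)=\kappa\sum_{i=0}^{n_a-1}\frac{\lambda_{\alpha_a+i}}{(\alpha_a+i+\beta+n+1)_M}\,
\frac{(x+\alpha_a+1)_i}{(\alpha_a+1)_i},
\end{equation}
where $\lambda_t=\ell_t(-\beta-n)$.
\end{pro}

\begin{proof}
The denominators in \eqref{ansatz} are positive, so every pair of polynomials of degrees less than $n_1$ and $n_2$ has the form \eqref{ansatz} for exactly one vector $(\lambda_t)_{t\in\mathcal T}$. Since
$(x+\alpha_a+1)_i\,\omega(x;\alpha_a)=(\alpha_a+1)_i\,\omega(x;\alpha_a+i)$, the linear form of this pair is
\begin{equation*}
\mathscr Q(x)=\kappa\sum_{t\in\mathcal T}\lambda_t\,\frac{\omega(x;t)}{(t+\beta+n+1)_M}.
\end{equation*}
For $0\le j\le n-1$, Equation \eqref{CV1} gives
\begin{equation*}
\sum_{x=0}^N(x-N)_j\,\omega(x;t)
=(-1)^j(\beta+1)_j\sum_{x=0}^{N-j}\frac{(t+1)_x(\beta+j+1)_{N-j-x}}{x!\,(N-j-x)!}
=\frac{(-1)^j(\beta+1)_j}{(N-j)!}\,(t+\beta+j+2)_{N-j}.
\end{equation*}
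The last $M$ factors of $(t+\beta+j+2)_{N-j}$ are $(t+\beta+n+1)_M$. Therefore
\begin{equation*}
\sum_{x=0}^N(x-N)_j\,\mathscr Q(x)=\frac{(-1)^j(\beta+1)_j\,\kappa}{(N-j)!}\sum_{t\in\mathcal T}\lambda_t\,\pi_j(t),
\qquad \pi_j(t)=(t+\beta+j+2)_{n-1-j}.
\end{equation*}
The constant before the sum is nonzero, and it equals $1$ when $j=n-1$. The polynomials $\pi_j$ have degrees $n-1,\dots,0$, and
\begin{equation*}
\pi_j(-\beta-n)=(j+2-n)_{n-1-j}=\delta_{j,n-1}.
\end{equation*}
So \eqref{typeI} says precisely that
\begin{equation*}
\sum_{t\in\mathcal T}\lambda_t\,\pi(t)=\pi(-\beta-n)\qquad\text{for every polynomial $\pi$ of degree less than $n$.}
\end{equation*}
Testing on the basis $(\ell_t)_{t\in\mathcal T}$ shows that this holds if and only if $\lambda_t=\ell_t(-\beta-n)$ for all $t$.
\end{proof}

\subsection{The Kampé de Fériet expression}
The next identity supplies the inner sum of \eqref{expanded}. It is a transformation of terminating ${}_3F_2$ series of a classical kind, cf. \cite[Section 3.3]{AAR}, and we claim no novelty for its statement. In the lemma $p,q,\nu$ are free, and $h_j$ is defined from them as above.

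\begin{lemma}\label{pascal}
Let $k,\mu,\nu\in\N_0$ and $p,q\in\mathbb R$ with $(p)_{\mu+k}(q)_{\nu+k}\ne0$, and put
\begin{equation*}
S_{k,\mu}(p,q)=\sum_{i=0}^k\frac{(-1)^i}{i!\,(k-i)!\,(p+i)_\mu(q+i)_\nu}.
\end{equation*}
Then
\begin{equation}\label{key}
(p)_{\mu+k}(q)_{\nu+k}\,S_{k,\mu}(p,q)=\sum_{m=0}^k\binom{\mu+\nu+k-1}{m}\fall{(q+\nu+k-1)}{m}\,h_{k-m}.
\end{equation}
\end{lemma}

\begin{proof}
For $k,\mu\ge1$, both sides of \eqref{key} satisfy
\begin{equation}\label{rec}
X_{k,\mu}=X_{k,\mu-1}+(q+\nu+k-1)\,X_{k-1,\mu}.
\end{equation}
On the right this is Pascal's rule for the binomial coefficient, together with $\fall{z}{m}=z\,\fall{(z-1)}{m-1}$. On the left, multiply the $i$-th term of $S_{k,\mu}$ by $p+\mu+k-1=(p+i+\mu-1)+(k-i)$. This gives
\begin{equation*}
(p+\mu+k-1)\,S_{k,\mu}=S_{k,\mu-1}+S_{k-1,\mu},
\end{equation*}
which becomes \eqref{rec} after multiplication by $(p)_{\mu+k-1}(q)_{\nu+k}$.

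By induction on $k+\mu$, it remains to check the cases $k=0$ and $\mu=0$. For $k=0$ both sides are $1$. For $\mu=0$, Equation \eqref{CV2} gives
\begin{equation*}
S_{k,0}=\frac1{k!\,(q)_\nu}\sum_{i=0}^k\frac{(-k)_i(q)_i}{i!\,(q+\nu)_i}=\frac{(\nu)_k}{k!\,(q)_{\nu+k}},
\end{equation*}
so the left side is $(\nu)_k(p)_k/k!$. Since $\fall{(\nu+k-1)}{m}(\nu)_{k-m}=(\nu)_k$, by \eqref{CV1} the right side is
\begin{equation*}
\frac{(\nu)_k}{k!}\sum_{m=0}^k\binom km\fall{(q+\nu+k-1)}{m}\,\fall{(p-q-\nu)}{k-m}
=\frac{(\nu)_k}{k!}\,\fall{(p+k-1)}{k}=\frac{(\nu)_k(p)_k}{k!}.\qedhere
\end{equation*}
\end{proof}

\begin{pro}\label{series}
The polynomials of Proposition \ref{interp} are given by \eqref{expanded}.
\end{pro}

\begin{proof}
If $n=1$, both formulas give $N!/(\alpha+\beta+2)_N$. Let $n\ge2$, so that $p>0$, and recall that $(q)_{n-1}\ne0$. At the node $t=\alpha+i$,
\begin{equation*}
\prod_{\tau\ne t}(t-\tau)=(-1)^{r-i}\,i!\,(r-i)!\,(q+i)_\nu,\qquad
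\prod_{\tau\ne t}(-\beta-n-\tau)=(-1)^{n-1}\,\frac{(p)_{r+1}(\hat\alpha+\beta+n)_\nu}{p+i}.
\end{equation*}
Thus, with $K=(-1)^rM!\,(p)_{r+1}(\hat\alpha+\beta+n)_\nu/(\beta+1)_{n-1}$, Equation \eqref{ansatz} reads
\begin{equation*}
Q^{(a)}_{(n_1,n_2)}(x)=K\sum_{i=0}^r\frac{(-1)^i}{i!\,(r-i)!\,(p+i)_{M+1}(q+i)_\nu}\,\frac{(x+\alpha+1)_i}{(\alpha+1)_i}.
\end{equation*}
By \eqref{CV2},
\begin{equation*}
\frac{(-1)^i}{i!}\,\frac{(x+\alpha+1)_i}{(\alpha+1)_i}=\sum_{l=0}^i\frac{(-1)^{i-l}}{(i-l)!}\,\frac{(-x)_l}{l!\,(\alpha+1)_l}.
\end{equation*}
Interchanging the two sums, we get
\begin{equation*}
Q^{(a)}_{(n_1,n_2)}(x)=K\sum_{l=0}^r\frac{(-x)_l}{l!\,(\alpha+1)_l}\,S_{r-l,M+1}(p+l,q+l).
\end{equation*}
The shift by $l$ leaves $p-q$, and hence $h_j$, unchanged. As $M+\nu+r=N$ and $\nu+r=n-1$, Lemma \ref{pascal} yields
\begin{equation*}
S_{r-l,M+1}(p+l,q+l)=\frac{(p)_l(q)_l}{(p)_{M+r+1}(q)_{n-1}}\sum_{m=0}^{r-l}\binom{N-l}{m}\fall{(q+n-2)}{m}\,h_{r-l-m}.
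\end{equation*}
Since $(p)_{M+r+1}=(p)_{r+1}(p+r+1)_M$, this is \eqref{expanded}.
\end{proof}

\subsection{Biorthogonality}
\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{interp} and \ref{series} give existence, uniqueness and \eqref{KdF}. If $n_1\le m_1$ and $n_2\le m_2$, each $Q^{(a)}_{(n_1,n_2)}$ has degree less than $m_a$, and the sum in \eqref{bio} vanishes by \eqref{typeII}. The other two cases of \eqref{bio} follow from \eqref{typeI}, because $Q_{(m_1,m_2)}$ is monic of degree $m_1+m_2$.
\end{proof}

\section{Conclusions and outlook}

The formula of \cite{HahnI} follows from Lagrange interpolation, Pascal's rule and the Chu--Vandermonde sum. The argument covers every index for which the formula is defined, including those on the axes and those with $n_1+n_2=N+1$. It finds the polynomials instead of verifying them, and it does not rely on the weights being an AT system.

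The proof of Proposition \ref{interp} uses only that the nodes are distinct. It therefore applies word for word to any number of Hahn weights, and \eqref{ansatz} is then the single-series formula of \cite{BDFMW}. The restriction to two weights enters only in the passage to the double series, through the single factor $(q+i)_\nu$. Both steps rest on identities that have $q$-analogues, so it would be natural to try them on the multiple $q$-Hahn polynomials. We have not done so here.

\end{document}
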